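\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Y{{\mathcal Y}}
\def\PP{{\mathcal P}}
\def\CC{{\mathcal C}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Group Connectivity: Graphs with Few Small Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every 4-edge-connected graph is both $\Z_4$- and $\Z_2^2$-connected, but the two
notions differ once cuts of size at most three are allowed. We prove that among graphs
with at most $k$ such cuts, each notion has finitely many obstructions:
contracting the collapsible subgraphs preserves both properties and leaves at most
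$2^{24k}$ vertices. For nowhere-zero 4-flows the obstructions have $O(k^2)$ vertices.
The proofs use no computer. They rest on two certificates of group connectivity
that need less than two disjoint spanning trees.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be an abelian group and $G=(V,E)$ an arbitrarily oriented graph.
The \emph{surplus} of a mapping $\varphi\colon E\to\Gamma$ at a vertex is the sum over the
outgoing edges minus the sum over the incoming ones. We call $\varphi$ a
\emph{$\beta$-flow} if its surplus is $\beta\colon V\to\Gamma$, a \emph{flow} if $\beta=0$,
and \emph{nowhere-zero} if it avoids the value~$0$. Following Jaeger, Linial, Payan and
Tarsi~\cite{JLPT}, $G$ is \emph{$\Gamma$-connected} if it has a nowhere-zero $\beta$-flow
for every $\beta$ with zero sum. Parallel edges are allowed throughout, and loops are discarded.

By Tutte~\cite{Tutte}, the existence of a nowhere-zero flow depends only on $|\Gamma|$.
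For $|\Gamma|=4$ we speak of \emph{4-flows}. Hušek, Mohelníková and Šámal~\cite{HMS} showed
that group connectivity behaves differently: neither of $\Z_4$- and $\Z_2^2$-connectivity
implies the other. Examples that are 3-edge-connected came later~\cite{HLLW,LM}.
All examples must have small cuts, because of the following extension of
Jaeger's 4-flow theorem~\cite{Jaeger}.

\begin{theorem}[Jaeger et al.~\cite{JLPT}]\label{thm:jaeger}
A graph with two edge-disjoint spanning trees, and in particular a 4-edge-connected graph,
is $\Z_4$-connected and $\Z_2^2$-connected.
\end{theorem}

The authors of~\cite{HMS} identify the lack of methods for \emph{proving} group connectivity
as the main obstacle to computer-free arguments. For the groups of order four, the standard
method is Catlin's. A graph $H$ is \emph{collapsible} if for every $R\subseteq V(H)$ of even size
there is $J\subseteq E(H)$ such that $R$ is the set of vertices of odd degree in $J$ and
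$H-J$ is connected. A graph is \emph{reduced} if no subgraph with two or more vertices is
collapsible. Contracting the maximal collapsible subgraphs of $G$ gives a reduced graph,
the \emph{reduction} of~$G$~\cite{Catlin}.

\begin{theorem}[Catlin~\cite{Catlin}, Lai~\cite{Lai}]\label{thm:catlin}
A 2-edge-connected graph that is at most one edge short of having two edge-disjoint
spanning trees is collapsible. Collapsible graphs are $\Z_4$-connected and $\Z_2^2$-connected.
\end{theorem}

Contracting a $\Gamma$-connected subgraph does not affect $\Gamma$-connectivity. So for both
groups of order four, $G$ is $\Gamma$-connected exactly when its reduction is. The same holds
for the existence of a spanning closed trail~\cite{Catlin}.

Earlier work moves a small fixed distance away from Theorem~\ref{thm:jaeger}.
Catlin, Han and Lai~\cite{CHL} determined the reduced graphs that are two edges short of two
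spanning trees. Catlin and Lai~\cite{CL} proved that a 3-edge-connected graph with at most ten
3-cuts has a spanning closed trail or contracts to the Petersen graph, and Chen and
Lai~\cite{ChL} allowed eleven. The recent lattice method of Jafari (see~\cite{Naserasr}) lowers
the known thresholds for many flow problems, but for $\Z_4$ it again needs two spanning trees.
Our main result applies to any number of small cuts.

\begin{theorem}\label{main}
Let $k\ge2$, and let $G$ be a connected graph with at most $k$ edge cuts of size at most three.
\begin{enumerate}
\item The reduction of $G$ has at most $2^{24k}$ vertices.
\item If $G$ has no nowhere-zero 4-flow, then some contraction of $G$ with fewer than
$1500k^2$ vertices has none.
\end{enumerate}
\end{theorem}

So for each $k$, finitely many forbidden contractions characterize $\Z_4$-connectivity among
these graphs. The same is true of $\Z_2^2$-connectivity and of spanning closed trails.
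In particular, up to reduction only finitely many of these graphs distinguish the two groups.

In the next section we restate Theorem~\ref{main} in terms of degrees and give the
counting argument common to both parts. The first part is proved in Section~\ref{sec:coll}
and the second in Section~\ref{sec:flow}.

\section{The Density Problem and Results}

Let $G$ be connected and let $\beta\colon V\to\Z_2^2$ have zero sum. As in~\cite{DM}, the pair
$(G,\beta)$ is \emph{critical} if $G$ has no nowhere-zero $\beta$-flow, but one exists after
contracting any edge. (Values of $\beta$ add up under contraction.)
When $\beta=0$, we call $G$ \emph{4-flow-critical}.
Dvořák and Mohar~\cite{DM} asked how dense such graphs can be.
We show that they cannot be too close to 4-regular.

\begin{theorem}\label{thm:reduced}
A connected reduced graph with $k$ vertices of degree at most three has at most $2^{24k}$ vertices.
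\end{theorem}

\begin{theorem}\label{thm:critical}
Let $(G,\beta)$ be critical, and let $k$ be the number of vertices $v$ with $\deg v\le3$ or
$\beta(v)\ne0$. Then $G$ has fewer than $1500k^2$ vertices.
\end{theorem}

These imply Theorem~\ref{main}. A connected graph with no nowhere-zero 4-flow has a
4-flow-critical contraction. Moreover, in a contraction of $G$ with at least three vertices,
distinct vertices give distinct edge cuts of~$G$.

\begin{notation}
We fix a connected reduced graph $G$ with $n\ge3$ vertices; smaller graphs are trivial.
We write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges
between disjoint sets. With $t_+=\max(t,0)$, put
$$
 s(X)=2|X|-2-e(X),\qquad j=s(V),\qquad \eta=\sum_{v\in V}(\deg v-4)_+ .
$$
\end{notation}

This setting covers Theorem~\ref{thm:critical} too: the graph of a critical pair has no
$\Z_2^2$-connected subgraph with an edge, so it is reduced.
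The function $s$ is submodular. Since $\sum_v(4-\deg v)=2j+4$, in both theorems we have
\begin{equation}\label{eq:k}
 \eta+2j+4\le 3k .
\end{equation}

\begin{obs}\label{obs:s}
If $|X|\ge2$ then $s(X)\ge1$, and if $|X|\ge3$ then $s(X)\ge2$. In particular, $G$ is simple.
\end{obs}

\begin{proof}
A minimal set violating the first claim spans two edge-disjoint trees by Nash-Williams'
theorem~\cite{NW}, so it is collapsible. Suppose that $|X|\ge3$ and $s(X)=1$. Then $G[X]$ is a
union of two forests, hence one edge short of two spanning trees. For a bipartition of $X$ we have
$e(X_1,X_2)=s(X_1)+s(X_2)+1\ge2$. So $G[X]$ is collapsible by Theorem~\ref{thm:catlin},
a contradiction.
\end{proof}

The graph $G$ is $j$ edges short of two spanning trees. Both proofs follow the same plan:
\begin{enumerate}
\item find a local operation that makes up for one missing edge, and
\item show that, in a large graph, it can be applied in enough places at once.
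\end{enumerate}
The difficulty is that a place which looks harmless may be spoiled by later choices.
So we count all choices together, in the manner of Rosenfeld~\cite{Rosenfeld}.

\begin{lemma}\label{lem:count}
Let some subsets of a finite set, of size at most $j$, be called \emph{sparse}, and let some sparse
sets be called \emph{loose}. Let $M\ge1$, and suppose that:
\begin{enumerate}
\item[(a)] subsets of sparse sets are sparse, $\emptyset$ is loose, and no set of size $j$ is loose;
\item[(b)] every loose set has at least $N$ one-element extensions that are sparse;
\item[(c)] each sparse set $A'$ with $|A'|<j$ is assigned a set $D(A')$ of size at most $M$, so that
every sparse set $A$ which is not loose has an element $a\in D(A-a)$.
\end{enumerate}
Then $N<4jM$.
\end{lemma}

\begin{proof}
Suppose that $N\ge4jM$. Let $S_i$ and $L_i$ count the sparse and the loose sets of size~$i$.
We show by induction that $L_i\ge S_i/2>0$ for all $i\le j$, which contradicts~(a).
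This holds for $i=0$. By (b), the induction hypothesis and (c),
$$
 S_i\ \ge\ \frac{N L_{i-1}}{i}\ \ge\ 2M S_{i-1}\ \ge\ 2(S_i-L_i). \qedhere
$$
\end{proof}

\section{Group connectivity certificates}\label{sec:coll}

In the proof of Theorem~\ref{thm:jaeger}, each vertex is attached to both trees.
Our first operation uses the fact that a vertex of degree four needs only one of them,
although we cannot choose which.

\begin{dfn}
Let $A$ be an independent set of at most $j$ vertices of degree four. A \emph{family} is a
collection $\Y$ of disjoint nonempty subsets of $V\setminus A$. It is \emph{nontrivial} if some
member has at least two vertices. Let $B_A(\Y)$ be the bipartite multigraph on $A\cup\Y$ with
one edge $vY$ for each edge of $G$ from $v$ to $Y$. Let $\rho_A(\Y)$ be the dimension of its
cycle space, and put
$$
 \cost_A(\Y)=\sum_{Y\in\Y}s(Y)-\rho_A(\Y).
$$
The set $A$ is \emph{sparse} if every family has nonnegative cost. It is \emph{loose} if, in
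addition, every nontrivial family has positive cost.
\end{dfn}

We will use the following facts. We have $\rho_A\le3|A|$, and adding a vertex to $A$ raises
$\rho_A$ by at most three. The cost is additive over the components of $B_A(\Y)$.
For a single set,
\begin{equation}\label{eq:single}
 \cost_A(\{Y\})=s(Y)-\sum_{v\in A}\bigl(|N(v)\cap Y|-1\bigr)_+ .
\end{equation}
Finally, splitting a member into two parts with no edge between them lowers the cost, as
$\sum s(Y)$ drops by two and $\rho_A$ by at most one. The certificate is as follows.

\begin{lemma}\label{lem:cert}
Let $A$ be sparse and $\cost_A(\{Y\})=0$. Let $A_Y=\{v\in A: N(v)\subseteq Y\}$, and suppose that
every other vertex of $A$ has at most one neighbor in $Y$. Then $G[Y\cup A_Y]$ is collapsible.
\end{lemma}

\begin{proof}
Let $R\subseteq Y\cup A_Y$ have even size, and put $A_1=A_Y\cap R$ and $A_0=A_Y\setminus R$.
For $F\subseteq E(G[Y])$, let $G_i(F)$ be the graph on $Y\cup A_i$ formed by $F$ and the edges
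at~$A_i$. Let $c_i(F)$ be its number of components. We look for disjoint sets $F_0,F_1$ such that
each $G_i(F_i)$ is connected. By the matroid union theorem~\cite{EF}, they exist provided
that every $F$ satisfies
\begin{equation}\label{eq:union}
 e(Y)-|F|\ \ge\ (c_0(F)-1)+(c_1(F)-1).
\end{equation}

Let $\PP$ be the partition of $Y$ into the components of $(Y,F)$, and let $e(\PP)$ count the edges
between its classes. For $A^*\subseteq A_Y$, let $r(A^*)$ be $|\PP|$ minus the number of
components of $B_{A^*}(\PP)$. Then $c_i(F)=|\PP|-r(A_i)$, and by subadditivity of rank,
$$
 r(A_0)+r(A_1)\ \ge\ r(A_Y)\ \ge\ 3|A_Y|-\rho_A(\PP).
$$
By~\eqref{eq:single} we have $s(Y)=3|A_Y|$. Since $A$ is sparse,
$$
 \rho_A(\PP)\ \le\ \sum_{P\in\PP}s(P)\ =\ 3|A_Y|+e(\PP)-2(|\PP|-1).
$$
Together with $e(Y)-|F|\ge e(\PP)$, these inequalities give~\eqref{eq:union}.

The connected graph $G_1(F_1)$ contains $R$, so it has an edge set $J$ whose set of odd-degree
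vertices is~$R$. Deleting $J$ leaves $G_0(F_0)$ intact. A vertex of $A_1$ has degree four and
meets $J$ an odd number of times, so it keeps an edge to~$Y$.
Hence $G[Y\cup A_Y]-J$ is connected.
\end{proof}

We next describe the places where a new vertex should not be put. Fix a sparse set $A'$
with $|A'|<j$. For nonempty $Z\subseteq V\setminus A'$, let $\cl(Z)$ be the largest set minimizing
$s$ among the sets between $Z$ and $V\setminus A'$. It is unique by submodularity.
It is connected whenever $Z$ is, because deleting another component would lower~$s$.

We call $C$ \emph{closed} if $\cl(C)=C$, that is, if every proper superset of $C$ in
$V\setminus A'$ has larger~$s$. If $C$ is closed and $Z\subseteq C$, then $\cl(Z)\subseteq C$,
since
$$
 s(C\cup\cl(Z))\le s(C)+s(\cl(Z))-s(C\cap\cl(Z))\le s(C).
$$
Let $\CC(A')$ consist of the connected closed sets $C$ with $s(C)\le3j$ that contain a neighbor
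of~$A'$. Let $D(A')$ be the set of all ends of edges of $G$ that leave a member of $\CC(A')$.
Thus if $v\notin D(A')$, every member of $\CC(A')$ that meets the closed neighborhood $N[v]$
contains it.

\begin{lemma}\label{lem:closed}
$|D(A')|\le M:=108k^2\,2^{14k}$.
\end{lemma}

\begin{proof}
This is the branching argument used to count important separators~\cite{CLL}.
By~\eqref{eq:k}, a set $C\in\CC(A')$ is left by at most $2s(C)+4+\eta\le9k$ edges.

We can recover $C$ from a vertex $u\in C$ by asking questions. Start with $Z=\cl(\{u\})$.
In a fixed order of the vertices, take the first neighbor $w\notin Z\cup A'$ of $Z$ that has not
been asked about, and ask whether $w\in C$. If so, replace $Z$ by $\cl(Z+w)$.
We always have $Z\subseteq C$, and $Z=C$ at the end because $C$ is connected.

Each positive answer increases $s(Z)$, which stays between $0$ and $s(C)\le 3j$.
There are at most $9k$ negative answers. So at most $2^{3j+9k}\le2^{14k}$ members of $\CC(A')$
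contain~$u$. It suffices to consider the at most $4j\le6k$ neighbors $u$ of $A'$, and each member
contributes at most $18k$ vertices to $D(A')$.
\end{proof}

Let $v$ be a vertex of degree four that is neither in $A'$ nor adjacent to it. We call $v$
\emph{free} for $A'$ if $\cost_{A'}(\Y)\ge1$ whenever $v$ lies in a member of $\Y$ of size at least two.

\begin{obs}\label{obs:free}
If $A$ is sparse and $v\in A$, then $A'=A-v$ is sparse and $v$ is free for~$A'$.
\end{obs}

\begin{proof}
Let $\Y'$ be a family for $A'$, and obtain $\Y$ from it by deleting~$v$. If $v$ lies in no member
of size at least two, then $\cost_{A'}(\Y')\ge\cost_A(\Y)\ge0$. Otherwise, let $v$ have $a$
neighbors in its member. Passing from $(A',\Y')$ to $(A,\Y)$ changes $\sum s$ by $a-2$ and raises
$\rho$ by at least $a-1$. So $\cost_{A'}(\Y')\ge\cost_A(\Y)+1\ge1$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $A'$ be sparse with $|A'|<j$, and let $v\notin D(A')$ be free for~$A'$. Let $\Y$ be a family of
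connected sets with $\cost_{A'+v}(\Y)\le0$. Then the members of $\Y$ adjacent to $v$ lie in
distinct components of $B_{A'}(\Y)$.
\end{lemma}

\begin{proof}
Suppose that two such members $Y_1,Y_2$ lie in one component. Each contains a neighbor of $A'$,
and $s(Y_i)\le\rho_{A'+v}(\Y)\le3j$. So $C_i=\cl(Y_i)$ belongs to $\CC(A')$, and therefore
contains $N[v]$. Observation~\ref{obs:s} gives $s(C_1\cap C_2)\ge2$, whence
$$
 s(C_1\cup C_2)\le s(Y_1)+s(Y_2)-2 .
$$
Form a new family by merging $C_1\cup C_2$ with all members of $\Y$ that it meets.
Intersecting sets satisfy $s(U\cup Y)\le s(U)+s(Y)$, so $\sum s$ drops by at least two.
The graph $B_{A'}$ changes by identifying vertices and adding edges, and two vertices of one
component are identified. So $\rho_{A'}$ grows by at least one.
As $\cost_{A'}(\Y)\le3$, the new family has cost at most zero. This contradicts the freeness of~$v$.
\end{proof}

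\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
We check the assumptions of Lemma~\ref{lem:count}.

(a) This follows from Observations~\ref{obs:s} and~\ref{obs:free}, and from the equality
$\cost_A(\{V\setminus A\})=j-|A|$.

(b) Let $A'$ be loose. At least $N:=n-4k-5j-M$ vertices $v$ have degree four, are neither in $A'$
nor adjacent to it, and lie outside $D(A')$. Each of them is free. We claim that $A=A'+v$ is sparse.

Otherwise some family $\Y$ has $\cost_A(\Y)\le-1$, and we may assume that its members are
connected. Put $a_Y=|N(v)\cap Y|$. By Lemma~\ref{lem:cross},
$$
 \cost_{A'}(\Y)=\cost_A(\Y)+\sum_{Y\in\Y}(a_Y-1)_+ .
$$
Since $v$ has degree four, there are three cases.
\begin{itemize}
\item No member has $a_Y\ge2$. Then $\cost_{A'}(\Y)<0$.
\item Exactly one member has $a_Y\ge2$. Adding $v$ to it gives a nontrivial family for $A'$
of cost $\cost_A(\Y)+1\le0$.
\item Two members have $a_Y=2$. Then $\cost_{A'}(\Y)\le1$. These members lie in distinct
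components of $B_{A'}(\Y)$, so one of the two components has cost at most zero.
\end{itemize}
Each case contradicts the looseness of~$A'$.

(c) Let $A$ be sparse but not loose, and suppose that $v\notin D(A-v)$ for all $v\in A$.
Take a nontrivial family $\Y$ of cost zero. Its members are connected, as $A$ is sparse.
By Observation~\ref{obs:free} and Lemma~\ref{lem:cross}, the graph $B_A(\Y)$ has no cycle of length
greater than two. Hence $\cost_A(\Y)=\sum_{Y\in\Y}\cost_A(\{Y\})$.
So there is a set $Y\subseteq V\setminus A$ with $|Y|\ge2$ and $\cost_A(\{Y\})=0$.
Choose a maximal such set. It is connected, and $s(Y)\le3j$.

Suppose that some $v\in A$ has $a\in\{2,3\}$ neighbors in $Y$. Then $Y$ contains a neighbor of
$A-v$, for otherwise~\eqref{eq:single} gives $s(Y+v)=1$, contrary to Observation~\ref{obs:s}.
So the closure $C$ of $Y+v$ with respect to $A-v$ belongs to $\CC(A-v)$, and it contains $N[v]$. Now
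$$
 s(C-v)=s(C)+2\le s(Y+v)+2=s(Y)+4-a .
$$
When $Y$ is replaced by $C-v$, the term of $v$ in~\eqref{eq:single} grows by $4-a$, and no other
term of the sum decreases. So $\cost_A(\{C-v\})=0$, contrary to the maximality of~$Y$.

Thus Lemma~\ref{lem:cert} applies to $Y$, and $G$ is not reduced. This contradiction proves~(c).

Lemma~\ref{lem:count} and~\eqref{eq:k} now give
$n<4k+5j+(4j+1)M\le660k^3\,2^{14k}\le2^{24k}$.
\end{proof}

\section{A quadratic bound for flows}\label{sec:flow}

The exponential loss above comes from Lemma~\ref{lem:closed}. For flows we avoid it by using
a second operation, which relies on $\Z_2^2$ having three subgroups of order two.

Consider a hypergraph whose hyperedges have size two or three, with repetitions allowed.
For a nonempty vertex set $Y$ put
$$
 \sigma(Y)=2|Y|-2-\sum_h\bigl(|h\cap Y|-1\bigr)_+ .
$$
This function is submodular. The first part of the next proof is a version in characteristic two of
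Whiteley's theorem on parallel redrawings~\cite{Whiteley}.

\begin{lemma}\label{lem:types}
Let $H$ be such a hypergraph on a set $X$, with $\sigma\ge0$ and $\sigma(X)=0$. There are nonzero
elements $c_h\in\Z_2^2$, one for each hyperedge, such that the mappings
$(\mathbf 1_u+\mathbf 1_v)c_h$ with $u,v\in h$ generate all mappings $X\to\Z_2^2$ with zero sum.
\end{lemma}

\begin{proof}
Let $K$ be the field of rational functions over $\F_2$ in variables $\xi_h$. Give each hyperedge
$|h|-1$ rows $(\mathbf 1_u-\mathbf 1_v)\otimes(1,\xi_h)$, where $v\in h$ is fixed and $u\in h-v$.
We first prove that $\sigma\ge0$ alone makes these rows independent.

A dependence amounts to a nonzero system of scalars $\lambda(v,h)$, for $v\in h$, such that
$$
 \sum_{v\in h}\lambda(v,h)=0\ \text{ for all }h,\qquad
 \sum_{h\ni v}\lambda(v,h)\,(1,\xi_h)=0\ \text{ for all }v .
$$
Take a counterexample with $|X|+\sum|h|$ minimum. It is connected, and no $\lambda(v,h)$ is zero,
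as otherwise we could delete $v$ from~$h$. (Hyperedges of size one are discarded.)
Call $p\colon X\to K^2$ a \emph{drawing} if it is orthogonal to all rows. The rank is less than
$2|X|-2$, so there is a nonconstant drawing.

We claim that every nonconstant drawing $p$ is injective. Suppose not, and identify the vertices
with equal values to obtain a smaller hypergraph $H'$, on which $p$ is injective.

If some set of at least two vertices has $\sigma\le0$ in $H'$, take a minimal one, say $Y$.
Restrict $H'$ to $Y$, and delete incidences until $\sigma(Y)=0$. The result has $\sigma\ge0$, so
its rows are independent by minimality of the counterexample. Its drawings are then all constant,
which is false for~$p$.

So $H'$ has $\sigma\ge0$, and its rows are independent. However, summing $\lambda$ over the
identified vertices gives a dependence in $H'$. It is nonzero, because some hyperedge meets two
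classes and hence meets one of them in a single vertex. This proves the claim.

Suppose that there is a hyperedge $h=\{u,v\}$. Its row is a combination of the others, so the
drawings are defined by equations that do not involve $\xi_h$. Hence some nonconstant drawing $p$
does not involve $\xi_h$. Orthogonality to the row of $h$ then forces $p(u)=p(v)$, contrary to
the claim. So all hyperedges have size three, and there are at most $|X|-1$ of them. Some vertex
$v$ therefore lies in only one or two. Their vectors $(1,\xi_h)$ are independent, so
$\lambda(v,h)=0$, a contradiction.

Now let $\sigma(X)=0$. Replace $(1,\xi_h)$ by a pair of variables $(a_h,b_h)$, and delete the two
columns of one vertex. The determinant is a nonzero polynomial over $\F_2$, homogeneous of degree at
most two in each pair. A nonzero binary form of degree at most two cannot vanish at all of
$(1,0)$, $(0,1)$ and $(1,1)$. So we may replace the pairs one at a time by nonzero vectors
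$c_h\in\F_2^2$, keeping the determinant nonzero.
\end{proof}

From now on $(G,\beta)$ is critical. An edge is \emph{plain} if both its ends have degree four
and $\beta=0$.

\begin{dfn}
Let $F$ be an induced matching of at most $j$ plain edges, and let $W_F$ be the set of vertices
it does not cover. The hypergraph $H_F$ on $W_F$ consists of the edges of $G[W_F]$ and, for each
$xy\in F$, the triples $N(x)-y$ and $N(y)-x$. We write $\sigma_F$ for its function~$\sigma$.
The matching $F$ is \emph{sparse} if $\sigma_F\ge0$. A set $X$ is \emph{tight} if $|X|\ge2$ and
$\sigma_F(X)=0$. A sparse matching is \emph{loose} if it has no tight set.
A set $X$ \emph{cuts} an edge of $F$ if it meets one of the edge's two triples in at least two
vertices, but does not contain both triples.
\end{dfn}

\begin{lemma}\label{lem:cuts}
If $F$ is sparse, then every tight set $X$ cuts some edge of~$F$.
\end{lemma}

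\begin{proof}
Suppose not. Let $F_X$ consist of the edges of $F$ with both triples inside $X$, and let $\hat X$
be $X$ together with their ends. Lemma~\ref{lem:types} applies to the hyperedges inside $X$ and
gives elements $c_h$. In particular $G[\hat X]$ is connected. By criticality, $G/\hat X$ has a
nowhere-zero flow with the required surplus. Use its values on the edges not in $G[\hat X]$.

Give each edge $h$ of $G[X]$ a value outside $\{0,c_h\}$. For $xy\in F_X$, let $c_x$ and $c_y$ be
the elements of its two triples. Choose $t\notin\{0,c_x,c_y\}$, and put $t$ on all seven edges at
$x$ and~$y$. The surplus at $x$ and at $y$ is $4t=0$, as required.

The surplus now differs from $\beta$ only on $X$, by a mapping with zero sum. Write this mapping as
a sum of generators from Lemma~\ref{lem:types}. For each generator add $c_h$ on the edge $h=uv$,
or add $c_x$ on both edges of the path $uxv$, as appropriate. Every edge stays in a coset
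that avoids zero. We obtain a nowhere-zero $\beta$-flow, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We apply Lemma~\ref{lem:count} to sets of plain edges. Let $F=F'+xy$. Suppose that $x$ and $y$
have $a$ and $b$ neighbors in a nonempty set $X\subseteq W_F$. Then
$\sigma_F(X)=\sigma_{F'}(X)-(a-1)_+-(b-1)_+$. Adding $x$, $y$, or both to $X$ changes
$\sigma_{F'}$ by $2-a$, $2-b$, or $3-a-b$, respectively. Therefore
\begin{equation}\label{eq:min}
 \sigma_F(X)=\min\Bigl(\sigma_{F'}(X),\
 \min_{\emptyset\ne Z\subseteq\{x,y\}}\sigma_{F'}(X\cup Z)-1\Bigr).
\end{equation}

(a) If $F$ is sparse, then~\eqref{eq:min} and $\sigma_{F'}(\{x,y\})=1$ show that $F'$ is sparse,
and that no tight set of $F'$ contains $x$ or~$y$. The empty matching is loose by
Observation~\ref{obs:s}. No matching of size $j$ is loose, since $\sigma_F(W_F)=j-|F|$.

(b) If $F'$ is loose, then by~\eqref{eq:min} every plain edge that extends it to an induced matching
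gives a sparse one. Of the $2n-2-j$ edges of $G$, at most $4k+5\eta$ are not plain, and each edge of
$F'$ rules out at most $32$ plain edges. By~\eqref{eq:k} we may take $N=2n-55k$.

(c) Fix a sparse matching $F'$, and write $\sigma=\sigma_{F'}$. Let $S_0$ consist of the vertices of
$W_{F'}$ that lie in a triple or have degree other than four. Let $S$ be the union of $S_0$ and all
tight sets, and put $R=W_{F'}\setminus S$. Each vertex outside $S_0$ lies in exactly four hyperedges,
all of size two. So if $Y\subseteq W_{F'}$, $Y_0\subseteq Y$ is nonempty, and $Y_1=Y\setminus Y_0$
misses $S_0$, then counting degrees gives
\begin{equation}\label{eq:leave}
 e(Y_1,W_{F'}\setminus Y)=e(Y_1,Y_0)+2\sigma(Y)-2\sigma(Y_0)\le e(Y_1,Y_0)+2\sigma(Y).
\end{equation}

By submodularity, the maximal tight sets are disjoint. Each meets $S_0$ by Observation~\ref{obs:s}.
Applying~\eqref{eq:leave} to each of them, with $Y_0=Y\cap S_0$, we get
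$e(R,S\setminus S_0)\le e(S\setminus S_0,S_0)$. Hence
$$
 e(R,S)\le\sum_{v\in S_0}\deg v\le3k+5\eta+24j\le39k .
$$

Let $\mathcal M$ consist of the inclusion-maximal sets with $\sigma\le1$ that meet $R$ and have at least three
vertices. A set $Y\in\mathcal M$ meets $S$ by Observation~\ref{obs:s}. It contains an edge between $R$ and
$S$, as otherwise $\sigma(Y)=\sigma(Y\cap R)+\sigma(Y\cap S)+2\ge2$. So by~\eqref{eq:leave}, at most
$3\,e(Y\cap R,Y\cap S)$ edges leave $Y$ from vertices of~$R$.

No edge between $R$ and $S$ lies in two members of $\mathcal M$. Indeed, their intersection would have
$\sigma\ge1$, so their union would have $\sigma\le1$. Thus at most $117k$ vertices $z\in R$ lie in
some $Y\in\mathcal M$ and have a neighbor outside that~$Y$. Let $D(F')$ be the set of edges at these
vertices. Then $|D(F')|\le M:=468k$.

Now let $F$ be sparse but not loose, and let $X$ be a maximal tight set of~$F$.
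By Lemma~\ref{lem:cuts}, $X$ cuts an edge $xy\in F$, where $x$ has at least two neighbors in~$X$.
Put $F'=F-xy$ and use the notation above. By~(a), both $x$ and $y$ lie in~$R$.

The minimum in~\eqref{eq:min} is attained at $X+x$ or at $X+x+y$, so one of these sets has
$\sigma=1$. It extends to some $Y\in\mathcal M$. By~\eqref{eq:min} again, $Y\setminus\{x,y\}$ is tight for
$F$, so it equals~$X$. If $y\notin Y$, then $x$ has a neighbor outside~$Y$. If $y\in Y$, then $x$ or
$y$ has such a neighbor, because $X$ cuts~$xy$. In both cases $xy\in D(F')$, which proves~(c).

Lemma~\ref{lem:count} gives $2n-55k<4jM\le2808k^2$, so $n<1500k^2$.
\end{proof}

\section{Conclusions and open problems}

We have shown that the size of an obstruction to $\Z_4$- or $\Z_2^2$-connectivity is bounded in
terms of its number of small cuts. By Theorem~\ref{thm:critical}, a 4-flow-critical graph on $n$
vertices has more than $\sqrt{n/1500}$ vertices of degree at most three. This applies in particular
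to any minor-minimal counterexample to Tutte's 4-flow conjecture.

We do not know whether either bound has the right order. The graphs $K_{2,t}$, with suitable
$\beta$, show that Theorems~\ref{thm:reduced} and~\ref{thm:critical} cannot be better than linear
in~$k$. Do linear bounds hold?

We have not settled the density question of Dvořák and Mohar. A 4-flow-critical graph of maximum
degree four has fewer than $2n-\sqrt n/78$ edges by Theorem~\ref{thm:critical}, where spanning trees
give only $2n-O(1)$. However, a graph with many vertices of degrees three and five can also have
nearly $2n$ edges, and our theorems say nothing about it. Is there $\varepsilon>0$ such that every
4-flow-critical graph has at most $(2-\varepsilon)n$ edges?

Finally, the proof of Lemma~\ref{lem:types} needs all three subgroups of order two in $\Z_2^2$,
while $\Z_4$ has only one. For $\beta=0$, Tutte's theorem transfers the quadratic bound to $\Z_4$.
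For other $\beta$ we have only the exponential bound of Theorem~\ref{thm:reduced}, and we do not know
whether the two groups really differ here.

\end{document}
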